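\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\hs}{{\star}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of Uniqueness in the\\ Calder\'on Problem for Beltrami Fields}
\author{Claude}
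\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Enciso and Valero showed that the boundary values of the Beltrami fields of a compact Riemannian $3$-manifold determine the metric to infinite order at the boundary, and determine the whole manifold if it is real-analytic and simply connected. We give short proofs of both results. The first follows from a Riccati equation, without computing any symbol beyond the principal one. For the second, we continue the fields analytically along shortest geodesics to the boundary. This argument needs no singular solutions, no Runge approximation and no embedding into a function space. It also shows that simple connectedness can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In its geometric form, Calder\'on's problem \cite{Cal} asks how much of a compact Riemannian manifold can be seen in the boundary values and normal derivatives of its harmonic functions. Enciso and Valero \cite{EV} posed the same question for Beltrami fields, that is, for the solutions of
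\[
    \curl u=\lambda u
\]
on an oriented $3$-manifold, where $\lambda$ is a real constant. Such fields occur as steady Euler flows and as force-free magnetic fields. The measurement is now the normal-to-tangential map $\Sigma$, which records the velocity along the boundary that results from a prescribed flux through it.

The main result of \cite{EV} is that $\Sigma$ determines the boundary jet of a smooth metric, and the isometry class of a simply connected real-analytic manifold. The aim of this paper is to prove both statements by simpler means, and the second one without the topological hypothesis.

\subsection{The real-analytic Calder\'on problem}

Lee and Uhlmann \cite{LeeU} recovered the boundary jet of a metric from the symbol of the Dirichlet-to-Neumann map, which they computed by factoring the Laplacian. For real-analytic metrics this gives an isometry near the boundary. Under convexity and topological assumptions, they extended it by analytic continuation along paths, a method that goes back to Myers \cite{My}. The difficulty in general is that the continued map could run into the boundary or become multivalued.

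Lassas and Uhlmann \cite{LasU} removed these assumptions by using Green's functions, and Lassas, Taylor and Uhlmann \cite{LTU} recast the argument as an embedding of the manifold into a Sobolev space. Embeddings by singular kernels have become the usual tool for systems: see \cite{KLU,JW} for differential forms and \cite{Val} for spinors. The proof in \cite{EV} is of this type. A second route is the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}, developed further in \cite{CLLT,CJLT}. It identifies two points when all solutions with the same boundary data take the same values there, and continues this identification in harmonic coordinates supplied by Runge approximation. Both routes can also handle measurements on part of the boundary, which we do not consider.

For smooth metrics, uniqueness in the scalar problem at zero frequency has recently been announced \cite{OAI}; that result plays no role here. For Beltrami fields of nonzero frequency, we know of no earlier proof of the theorems below other than the one in \cite{EV}.

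\subsection{The normal-to-tangential map}

Throughout, $(M,g)$ is a compact, connected, oriented Riemannian $3$-manifold with nonempty boundary and outward unit normal $\nu$. We identify vector fields with $1$-forms. Let $\cH^t$ be the finite-dimensional space of smooth closed and coclosed $1$-forms $\eta$ with $\eta(\nu)=0$, and let $P$ be the $L^2$ projection onto it. The boundary value problem of \cite{EV} is
\begin{equation}\label{bvp}
    {*}du=\lambda u,\qquad d^*u=0,\qquad u(\nu)=f,\qquad Pu=0.
\end{equation}
The second equation follows from the first unless $\lambda=0$. Together they give $\Delta u=\lambda^2u$, where $\Delta$ is the Hodge Laplacian.

We call $\lambda\in\R$ \emph{regular} if $f=0$ forces $u=0$. This is our only assumption on $\lambda$. It holds for $\lambda=0$, and whenever $\lambda$ is not an eigenvalue of the self-adjoint curl operator of \cite{YG}. In particular, it holds whenever $\lambda$ is not a Beltrami singular value in the sense of \cite{EV}. We need two standard facts about the forward problem.

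\begin{proposition}\label{prop:forward}
Let $\lambda$ be regular. For every integer $k\ge0$ and every smooth $1$-form $w$,
\begin{equation}\label{apriori}
    \|w\|_{H^{k+1}}\le C_k\big(\|{*}dw-\lambda w\|_{H^k}+\|d^*w\|_{H^k}
    +\|w(\nu)\|_{H^{k+1/2}(\pa M)}+\|Pw\|_{L^2}\big).
\end{equation}
Moreover, the set $\cF$ of all $f\in C^\infty(\pa M)$ for which \eqref{bvp} has a smooth solution is the $L^2$-orthogonal complement in $C^\infty(\pa M)$ of finitely many smooth functions.
\end{proposition}

\begin{proof}
Add a scalar unknown $\alpha$ and set $L(w,\alpha):=({*}dw-\lambda w+d\alpha,\ d^*w)$. The principal part of this $4\times4$ system squares to $\Delta$, and the two boundary data $w(\nu)$ and $\alpha|_{\pa M}$ satisfy the Lopatinskii condition. Indeed, consider a decaying solution of the half-space model with tangential frequency $\xi\ne0$ and zero data. Since $\alpha$ is harmonic, it vanishes. Then $w=c\,d(e^{ix\cdot\xi-t|\xi|})$, and $w(\nu)=0$ gives $c=0$. The theory of elliptic boundary problems \cite[\S20.1]{Hor} now yields \eqref{apriori} with $\|w\|_{L^2}$ as the last term. As $\lambda$ is regular, the usual compactness argument replaces this term by $\|Pw\|_{L^2}$.

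If $L(u,\alpha)=0$ then $\alpha$ is harmonic, so \eqref{bvp} is equivalent to $L(u,\alpha)=0$, $u(\nu)=f$, $\alpha|_{\pa M}=0$, $Pu=0$. By the Fredholm alternative and Green's formula, this is solvable exactly when $\int_{\pa M}f\beta=0$ for all pairs $(b,\beta)$ such that $L(b,\beta)\in\cH^t\times\{0\}$ and $b$ pulls back to zero on $\pa M$. These pairs solve the adjoint elliptic problem, so they are smooth and form a finite-dimensional space.
\end{proof}

\begin{definition}
Let $\lambda$ be regular. For $f\in\cF$, write $u^f$ for the solution of \eqref{bvp}. The \textbf{normal-to-tangential map} $\Sigma:\cF\to\Omega^1(\pa M)$ sends $f$ to the pullback of $u^f$ to $\pa M$.
\end{definition}

We write $\Pi:C^\infty(\pa M)\to\cF$ for the orthogonal projection, so that $1-\Pi$ has a smooth kernel. By the symbol of $\Sigma$ we mean that of $\Sigma\Pi$.

\begin{remark}
In \cite{EV} the domain of $\Sigma$ is the space of all functions of mean zero. Every $f\in\cF$ has mean zero, so the two domains agree whenever \eqref{bvp} is solvable for all such functions. We work with $\cF$ because further conditions can occur: if $\lambda\neq0$, Stokes' theorem forces $f$ to have mean zero on each component of $\pa M$. Also, \cite{EV} uses the inward normal, which replaces $\Sigma$ by $-\Sigma$. The sign in Theorem~\ref{thm:A} is the one for the outward normal.
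\end{remark}

\subsection{Main results}

Near the boundary, write $g=dt^2+h(t)$, where $t$ is the distance to $\pa M$ and $h(t)$ is a family of metrics on $\pa M$.

\begin{bigtheorem}\label{thm:A}
Let $g$ be smooth and $\lambda$ regular. Then $\Sigma\Pi$ is a classical pseudodifferential operator of order $0$, and its principal symbol is $i\xi/|\xi|$. For every $k\geq0$, the tensor $\pa_t^kh(0)$ can be recovered from its total symbol.
\end{bigtheorem}

\begin{bigtheorem}\label{thm:B}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be real-analytic up to their boundaries, which are identified by a diffeomorphism, and let $\lambda$ be regular for both. If $\Sigma_1=\Sigma_2$, then the identification of the boundaries extends to an isometry $M_1\to M_2$.
\end{bigtheorem}

These statements contain the two main theorems of \cite{EV}. We do not need the additional assumptions made there, namely that $\lambda^2$ is not a Dirichlet eigenvalue of $\Delta$ and, in Theorem~\ref{thm:B}, that the manifolds are simply connected.

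Theorem~\ref{thm:A} is proved in Section~\ref{sec:boundary}. The proof in \cite{EV} passes through the Dirichlet-to-Neumann map of $\Delta-\lambda^2$, tracks the highest normal derivative of $g$ in each term of its symbol, and isolates that derivative by tensor contractions. We work with the first-order equation and treat the flux as a $2$-form. This gives a Riccati equation in which no normal derivative of the metric appears, so the principal symbol is the only one we need. Solving a Riccati equation symbolically and comparing the result with the true boundary map through a heat equation is the method of \cite{Tre,LeeU}. Using such an equation to move the data inward is the idea of layer stripping \cite{SCII}; see also \cite{dHNZ}.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:interior}. The proof in \cite{EV} enlarges the manifolds, studies the singular fields generated by current loops, embeds the unit sphere bundles into a Sobolev space, and finally descends to the base. We use none of these steps. We continue the isometry from the boundary together with the fields $u^f$, and observe that along a shortest geodesic from an interior point to the boundary, the component of $u^f$ in the direction of motion ends with the value $f(p)$, where $p$ is the endpoint. The corresponding geodesic in the other manifold must then reach the boundary at the same time and at the same point. This removes both obstacles to the continuation at once.

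The idea of identifying points through solutions with equal boundary data comes from \cite{LLS}. Continuation of a boundary isometry along geodesics was used by Vargo \cite{Var} for lens rigidity, where the exit points are part of the data. Testing with concentrating boundary values goes back to Kohn and Vogelius \cite{KV}.

No result of \cite{EV} is used below. Besides basic elliptic theory and pseudodifferential calculus, we quote only the heat parametrix (Theorem~\ref{thm:heat}), Holmgren's theorem, and interior analytic regularity.

\section{Boundary determination from a Riccati equation}\label{sec:boundary}

In Section~\ref{sub:riccati} we write the Beltrami equation as an evolution in $t$ and solve the associated Riccati equation. In Section~\ref{sub:identify} we identify the solution at $t=0$ with $\Sigma$, and in Section~\ref{sub:taylor} we read off the Taylor series of the metric.

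\subsection{Deriving and solving the Riccati equation}\label{sub:riccati}

We work on a collar $[0,\e]\times\pa M$, where $\nu=-\pa_t$, and orient $\pa M$ so that $\vol_g=-dt\wedge\vol_{h(t)}$. Let $d'$ be the exterior derivative on $\pa M$, let $\hs$ be the Hodge star of $h(t)$, and let a dot denote $\pa_t$. Any $1$-form on the collar can be written as
\[
    u=a-(\hs F)\,dt,\qquad\text{so that}\qquad {*}u=F+dt\wedge\hs a,
\]
where $a(t)$ is a $1$-form and $F(t)$ is a $2$-form on $\pa M$. At $t=0$, the tangential part of $u$ is $a$ and the normal component is $\hs F$. Differentiating, we get
\begin{equation}\label{system}
\begin{aligned}
    du-\lambda{*}u&=(d'a-\lambda F)+dt\wedge(\dot a+d'\hs F-\lambda\hs a),\\
    d{*}u&=dt\wedge(\dot F-d'\hs a).
\end{aligned}
\end{equation}
We want the three expressions in parentheses to vanish. Substituting $a=S(t)F$ leads to the equations $d'S=\lambda$ and $\cR(S)=0$, where
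\[
    \cR(S):=\dot S+S\,d'\hs S+d'\hs-\lambda\hs S.
\]

By a \emph{family} we mean a family of classical pseudodifferential operators on $\pa M$ depending smoothly on $t\in[0,\e]$. The sign $\equiv$ means equality up to an operator whose kernel is smooth in all variables, including $t$. In oriented coordinates we identify a $2$-form with its coefficient of $dx^1\wedge dx^2$ and put $\mu:=\sqrt{\det h}$. Norms and inner products of covectors refer to $h(t)$.

\begin{lemma}\label{lem:riccati}
There is a family $S(t):\Omega^2(\pa M)\to\Omega^1(\pa M)$ of order $0$, with principal symbol $s_0=i\xi/(\mu|\xi|)$, such that $\cR(S)\equiv0$ and $d'S\equiv\lambda$. The family $A:=d'\hs S$ has principal symbol $-|\xi|$.
\end{lemma}

\begin{proof}
The principal symbol of $d'\hs$ is $i\xi/\mu$ on $2$-forms and $i\mu\langle\xi,\cdot\,\rangle$ on $1$-forms. So for any $S$ with principal symbol $s_0$, the principal symbol of $A$ is $-|\xi|$, and the terms of order $1$ in $\cR(S)$ cancel.

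Suppose that $\cR(S)$ has order $1-m$ for some $m\ge1$. Adding to $S$ a family of order $-m$ with principal symbol $r$ changes $\cR(S)$ by a family of order $1-m$ with principal symbol
\[
    -|\xi|\,r-\frac{\langle\xi,r\rangle}{|\xi|}\,\xi .
\]
This linear function of $r$ has eigenvalues $-|\xi|$ and $-2|\xi|$, so we can choose $r$ to lower the order of $\cR(S)$ by one. Iterating and summing asymptotically gives $\cR(S)\equiv0$.

Now let $Q:=d'S-\lambda$. Since $d'd'=0$, we have $\dot Q+QA=d'\cR(S)\equiv0$. If the family $Q$ has order $m$, then so does $\dot Q$, and hence $Q$ has order $m-1$ because $A$ is elliptic of order $1$. Thus $Q\equiv0$.
\end{proof}

\subsection{Identifying the normal-to-tangential map}\label{sub:identify}

We use the following classical result \cite[Chapter III, \S1]{Tre}.

\begin{theorem}[Heat parametrix]\label{thm:heat}
Let $A(t)$ be a family of scalar operators of order $1$ on a closed manifold, with negative principal symbol. Then there are operators $U(t)$ with $U(0)=1$ and $\dot U\equiv AU$, whose kernel is smooth for $t>0$, and such that $\pa_t^jU(t):H^s\to H^{s-j}$ is bounded uniformly in $t$ for all $s\in\R$ and $j\ge0$.
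\end{theorem}

\begin{proposition}\label{prop:identify}
If $\lambda$ is regular, then $\Sigma\Pi\equiv S(0)\hs$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:heat} to $A=d'\hs S$, and fix $\chi\in C_c^\infty([0,\e))$ equal to $1$ near $0$. For $f\in\cF$ put
\[
    F(t):=U(t)(f\vol_{h(0)}),\qquad a:=SF,\qquad v:=\chi(t)\big(a-(\hs F)\,dt\big).
\]
Then $v$ is a smooth $1$-form on $M$ with normal component $f$ and tangential part $S(0)\hs f$. The three expressions in \eqref{system} are
\[
    (d'S-\lambda)F,\qquad \cR(S)F+S(\dot F-AF),\qquad \dot F-AF,
\]
and each is obtained from $f$ by an operator with smooth kernel. The same is true of the terms produced by differentiating $\chi$, since they are supported in $t>0$. Thus, for all $k$ and $N$,
\[
    \|{*}dv-\lambda v\|_{H^k}+\|d^*v\|_{H^k}\le C_{k,N}\|f\|_{H^{-N}}.
\]
We also have $\|Pv\|_{L^2}\le C_N\|f\|_{H^{-N}}$, because the elements of $\cH^t$ are smooth and $U(t)$ and $S(t)$ are uniformly bounded on $H^{-N}$. Applying \eqref{apriori} to $u^f-v$ and taking the trace, we obtain
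\[
    \|\Sigma f-S(0)\hs f\|_{H^k}\le C_{k,N}\|f\|_{H^{-N}}.
\]
Hence $\Sigma\Pi\equiv S(0)\hs\Pi\equiv S(0)\hs$.
\end{proof}

\subsection{Recovering the normal derivatives of the metric}\label{sub:taylor}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:identify}, $\Sigma\Pi$ is classical of order $0$ with principal symbol $\mu s_0=i\xi/|\xi|$, which determines $h(0)$. If $\lambda\ne0$, the total symbol also determines the orientation of $\pa M$, because $d'\Sigma\Pi\equiv\lambda\hs$. If $\lambda=0$, we may use either orientation on each component, since reversing it only changes the signs of $\hs$, $S$ and $\cR(S)$. So we know the total symbol of $S(0)\equiv\Sigma\Pi\hs$.

Suppose that we know the total symbols of $\pa_t^jS(0)$ for $j\le k$. Their terms of degree $0$ give the Taylor polynomial of order $k$ of $s_0=i\xi/(\mu|\xi|)$ at $t=0$. Since
\[
    (\mu|\xi|)^2=h_{22}\,\xi_1^2-2h_{12}\,\xi_1\xi_2+h_{11}\,\xi_2^2,
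\]
we obtain $\pa_t^jh$, and therefore $\pa_t^j\hs$, at $t=0$ for $j\le k$. Now differentiate the equation
\[
    \dot S\equiv\lambda\hs S-d'\hs-S\,d'\hs S
\]
$k$ times at $t=0$. The right-hand side involves at most $k$ derivatives in $t$ of $S$ and of $\hs$, so it gives the total symbol of $\pa_t^{k+1}S(0)$. By induction, every $\pa_t^kh(0)$ is determined.
\end{proof}

\section{Recovering a real-analytic manifold along shortest geodesics}\label{sec:interior}

We now assume the hypotheses of Theorem~\ref{thm:B}. We write $\pa M$ for the common boundary, $\cF$ for the common domain of $\Sigma_1$ and $\Sigma_2$, and $u_j^f$ for the solution of \eqref{bvp} on $M_j$. Solutions of elliptic systems with analytic coefficients are analytic \cite{MN}, so $u_j^f$ is analytic in the interior of $M_j$.

Let $\rho_j$ be the distance to the boundary in $M_j$, and let $\gamma_{j,p}$ be the geodesic of $M_j$ that leaves $p\in\pa M$ with velocity $-\nu$. By compactness, every interior point $x$ is joined to the boundary by a shortest path, and every such path is a geodesic meeting $\pa M$ orthogonally. Thus $x=\gamma_{j,p}(\rho_j(x))$ for some $p$, and $\rho_j(\gamma_{j,p}(s))=s$ for $0\le s\le\rho_j(x)$.

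In Section~\ref{sub:match} we define a relation between points of $M_1$ and $M_2$, and show that it holds near the boundary and propagates along geodesics. In Section~\ref{sub:isometry} we show that it is the graph of an isometry.

\subsection{Matched points}\label{sub:match}

\begin{definition}
A \textbf{matching} is an isometry $\phi$ from an open subset of the interior of $M_1$ onto an open subset of the interior of $M_2$ such that $\phi^*u_2^f=u_1^f$ for all $f\in\cF$. We write $x_1\sim x_2$ if $x_2=\phi(x_1)$ for some matching $\phi$.
\end{definition}

\begin{lemma}\label{lem:collar}
For small $\e>0$, the map $\phi_0:\gamma_{1,p}(t)\mapsto\gamma_{2,p}(t)$, where $p\in\pa M$ and $0<t<\e$, is a matching.
\end{lemma}

\begin{proof}
At each $p$, the tensors $h_1(t)$ and $h_2(t)$ are analytic in $t\in[0,\e)$, and they have the same Taylor series by Theorem~\ref{thm:A}. So $\phi_0$ is an isometry. If $\lambda\ne0$ it preserves orientation, as we saw in the proof of that theorem. Hence $w:=u_1^f-\phi_0^*u_2^f$ satisfies ${*}dw=\lambda w$ and $d^*w=0$ on the collar of $M_1$. By \eqref{system}, its components solve
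\[
    \dot a=\lambda\hs a-d'\hs F,\qquad \dot F=d'\hs a,
\]
and they vanish at $t=0$ because $\Sigma_1f=\Sigma_2f$. Holmgren's theorem \cite[Chapter 3]{John} says that a smooth solution of a linear system with analytic coefficients vanishes near a noncharacteristic analytic hypersurface on which its Cauchy data vanish. So $w=0$ near $t=0$. Being analytic for $t>0$, it vanishes on the whole collar.
\end{proof}

\begin{lemma}\label{lem:propagate}
Let $\phi$ be a matching, and let $c_j:[0,\ell]\to M_j$ be geodesics contained in the interiors, with $c_2(0)=\phi(c_1(0))$ and $c_2'(0)=d\phi(c_1'(0))$. Then $c_1(\ell)\sim c_2(\ell)$, and
\begin{equation}\label{along}
    u_1^f(c_1'(\ell))=u_2^f(c_2'(\ell))\qquad\text{for all }f\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
Choose parallel orthonormal frames $e_j(s):\R^3\to T_{c_j(s)}M_j$ with $e_2(0)=d\phi\circ e_1(0)$. If $B\subset\R^3$ is a small ball about the origin, then for every $s\in[0,\ell]$ the map
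\[
    E_{j,s}(z):=\exp_{c_j(s)}(e_j(s)z)
\]
is a diffeomorphism of $B$ onto an open subset of the interior of $M_j$. It is jointly analytic in $(s,z)$. Isometries preserve geodesics and parallel transport, so $E_{2,s}(z)=\phi(E_{1,s}(z))$ for small $(s,z)$. The identities
\[
    E_{1,s}^*\,g_1=E_{2,s}^*\,g_2,\qquad E_{1,s}^*\,u_1^f=E_{2,s}^*\,u_2^f
\]
therefore hold for small $(s,z)$, and by analyticity on all of $[0,\ell]\times B$. So $E_{2,\ell}\circ E_{1,\ell}^{-1}$ is a matching that takes $c_1(\ell)$ to $c_2(\ell)$. Its differential takes $c_1'(\ell)$ to $c_2'(\ell)$, since the two velocities have the same constant components in the frames $e_j$. This gives \eqref{along}.
\end{proof}

\subsection{Following geodesics to the boundary and constructing the isometry}\label{sub:isometry}

The next proposition is the key step. It shows that a point is matched with at most one other.

\begin{proposition}\label{prop:key}
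If $x_1\sim x_2$, then $\rho_1(x_1)=\rho_2(x_2)$. If $\ell$ is this common value and $x_1=\gamma_{1,p}(\ell)$, then $x_2=\gamma_{2,p}(\ell)$.
\end{proposition}

\begin{proof}
Let $\ell:=\rho_1(x_1)$ and $x_1=\gamma_{1,p}(\ell)$, and assume for now that $\ell\le\rho_2(x_2)$. Let $\phi$ be a matching with $\phi(x_1)=x_2$. Put $c_1(s):=\gamma_{1,p}(\ell-s)$, and let $c_2$ be the geodesic that leaves $x_2$ with velocity $d\phi(c_1'(0))$. Both geodesics are defined on $[0,\ell]$ and lie in the interior for $s<\ell$. We apply \eqref{along} on $[0,s]$ and let $s\to\ell$. Since $c_1'(\ell)=\nu(p)$, this gives
\begin{equation}\label{endpoint}
    f(p)=u_2^f(c_2'(\ell))\qquad\text{for all }f\in\cF.
\end{equation}

We test \eqref{endpoint} with data concentrating at $p$. In a chart of $\pa M$ centred at $p$, let $\theta_n(y):=\theta(ny)$, where $\theta\in C_c^\infty(\R^2)$ and $\theta(0)=1$. These functions are bounded in $H^1$ and tend to $0$ in $L^2$, so they tend to $0$ in $H^{1/2}$. Put $f_n:=\Pi\theta_n\in\cF$. As $1-\Pi$ has a smooth kernel, $f_n-\theta_n\to0$ in $C^\infty$. Therefore $f_n(p)\to1$, while $f_n\to0$ at every other boundary point and in $H^{1/2}$. By \eqref{apriori} and interior elliptic estimates, $u_2^{f_n}\to0$ at every interior point of $M_2$.

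It now follows from \eqref{endpoint} that $q:=c_2(\ell)$ lies on the boundary. Hence $\rho_2(x_2)=\ell$, and $c_2$ is a shortest path to the boundary, so that $c_2'(\ell)=\nu(q)$. Then \eqref{endpoint} reads $f_n(p)=f_n(q)$, which forces $q=p$. Thus $x_2=\gamma_{2,p}(\ell)$.

Finally, the same argument with $M_1$ and $M_2$ exchanged rules out $\rho_2(x_2)<\rho_1(x_1)$, so our initial assumption always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that every interior point $x$ of $M_1$ is matched. Write $x=\gamma_{1,p}(\ell)$ with $\ell=\rho_1(x)$, and let $\tau\in(0,\infty]$ be the first time at which $\gamma_{2,p}$ returns to the boundary. By Lemmas~\ref{lem:collar} and~\ref{lem:propagate},
\[
    \gamma_{1,p}(s)\sim\gamma_{2,p}(s)\qquad\text{whenever }0<s\le\ell\text{ and }s<\tau.
\]
For these $s$, Proposition~\ref{prop:key} gives $\rho_2(\gamma_{2,p}(s))=s$. If $\tau\le\ell$, letting $s\to\tau$ would give $0=\tau$. So $\tau>\ell$, and $x\sim\gamma_{2,p}(\ell)$.

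By Proposition~\ref{prop:key}, this is the only point matched with $x$; call it $\Phi(x)$. The same holds with the manifolds exchanged, so $\Phi$ is a bijection between the interiors. By uniqueness, $\Phi$ coincides with each matching on the domain of that matching. Hence $\Phi$ is an isometry, and it equals $\phi_0$ near the boundary. It therefore extends to an isometry $M_1\to M_2$ that is the identity on $\pa M$.
\end{proof}

\begin{remark}
Simple connectedness is needed in \cite{EV} because the condition $Pu=0$ is not preserved when a field is restricted from an enlarged manifold. We never change the manifold, and the topology enters only through the finite-rank operators $P$ and $1-\Pi$. On the other hand, we do use data on the whole boundary, since the nearest boundary point $p$ in Proposition~\ref{prop:key} can lie anywhere.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cal} A.~P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., 1980, 65--73.

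\bibitem{CLLT} C.~I. C\^arstea, T.~Liimatainen, Y.-H. Lin and W.~Trad, The conformal Poisson embedding method for the anisotropic Calder\'on problem with a potential, arXiv:2610.13592.

\bibitem{CJLT} L.~Chen, Y.~Jiang, H.~Liu and L.~Tao, Quasianalyticity and geometric rigidity in anisotropic Calder\'on's problem, arXiv:2608.15813.

\bibitem{dHNZ} M.~V. de Hoop, G.~Nakamura and J.~Zhai, Reconstruction of Lam\'e moduli and density at the boundary enabling directional elastic wavefield decomposition, arXiv:1505.06960.

\bibitem{EV} A.~Enciso and C.~Valero, A Calder\'on problem for Beltrami fields, arXiv:2411.12511.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{JW} Y.~Jin and Z.~Wang, A geometric Calder\'on problem for differential forms, arXiv:2611.24903.

\bibitem{John} F.~John, \emph{Partial Differential Equations}, 4th ed., Springer, 1982.

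\bibitem{KV} R.~Kohn and M.~Vogelius, Determining conductivity by boundary measurements, \emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem{KLU} K.~Krupchyk, M.~Lassas and G.~Uhlmann, Inverse problems for differential forms on Riemannian manifolds with boundary, \emph{Comm. Partial Differential Equations} 36 (2011), 1475--1509.

\bibitem{LLS} M.~Lassas, T.~Liimatainen and M.~Salo, The Poisson embedding approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020), 19--67.

\bibitem{LTU} M.~Lassas, M.~Taylor and G.~Uhlmann, The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary, \emph{Comm. Anal. Geom.} 11 (2003), 207--221.

\bibitem{LasU} M.~Lassas and G.~Uhlmann, On determining a Riemannian manifold from the Dirichlet-to-Neumann map, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 771--787.

\bibitem{LeeU} J.~M. Lee and G.~Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, \emph{Comm. Pure Appl. Math.} 42 (1989), 1097--1112.

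\bibitem{MN} C.~B. Morrey and L.~Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 10 (1957), 271--290.

\bibitem{My} S.~B. Myers, Riemannian manifolds in the large, \emph{Duke Math. J.} 1 (1935), 39--49.

\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{SCII} E.~Somersalo, M.~Cheney, D.~Isaacson and E.~Isaacson, Layer stripping: a direct numerical method for impedance imaging, \emph{Inverse Problems} 7 (1991), 899--926.

\bibitem{Tre} F.~Treves, \emph{Introduction to Pseudodifferential and Fourier Integral Operators}, Vol.~1, Plenum, 1980.

\bibitem{Val} C.~Valero, The Calder\'on problem for harmonic spinors, arXiv:2610.03116.

\bibitem{Var} J.~Vargo, A proof of lens rigidity in the category of analytic metrics, \emph{Math. Res. Lett.} 16 (2009), 1057--1069.

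\bibitem{YG} Z.~Yoshida and Y.~Giga, Remarks on spectra of operator rot, \emph{Math. Z.} 204 (1990), 235--245.

\end{thebibliography}

\end{document}
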